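\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Semi-log canonical abundance via generic fibers]
{On relative log pluricanonical representations and
semi-log canonical abundance via generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Fujino on projective morphisms
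of complex analytic spaces: relative log pluricanonical representations
are finite, and the log canonical divisor of a semi-log canonical pair
is relatively semiample if its pull-back to the normalization is.
The main steps take place on generic fibers, which are projective
varieties over a field. From the analytic minimal model program we use
only the existence of dlt blow-ups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The passage from log canonical to semi-log canonical pairs in the
abundance problem is a question of gluing sections. Fujino introduced
admissible sections for this purpose in \cite{fujino-abundance}, where
he treated threefolds. Fujino and Gongyo \cite{fujino-gongyo} proved the
finiteness of log pluricanonical representations and thereby settled the
projective case in all dimensions. Hacon and Xu \cite{hacon-xu} obtained
the relative algebraic case from Koll\'ar's gluing theory. For complex
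analytic spaces, the answer is the following theorem of
\cite{fujino-relative}. Our aim is to give a simpler proof of it.

\begin{thm}[{Abundance for analytic semi-log canonical pairs,
\cite[Theorem 1.1]{fujino-relative}}]\label{thm-slc}
Let $(X,\Delta)$ be a semi-log canonical pair with $K_X+\Delta$
$\mathbb Q$-Cartier, and let $\nu\colon X^\nu\to X$ be its normalization.
Let $\pi\colon X\to Y$ be a projective morphism to a complex analytic
space. Suppose that $\nu^*(K_X+\Delta)$ is relatively semiample over a
neighborhood of a compact set $W\subset Y$. Then, for some positive
integer $m$, the sheaf $\mathcal O_X(m(K_X+\Delta))$ is invertible and
$\pi$-generated over an open neighborhood of $W$.
\end{thm}

On the way we reprove the theorem that gives \cite{fujino-relative} its
title.

\begin{thm}[{Finiteness of relative log pluricanonical representations,
\cite[Theorem 1.2]{fujino-relative}}]\label{thm-finite}
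Let $(X,\Delta)$ be a log canonical pair, possibly disconnected, and let
$\pi\colon X\to Y$ be a projective morphism which maps each irreducible
component of $X$ onto a complex variety $Y$. Suppose that $K_X+\Delta$
is $\pi$-semiample and that $m(K_X+\Delta)$ is Cartier, where $m>0$.
Then the group $\Bim(X/Y,\Delta)$ of $B$-bimeromorphic self-maps over
$Y$ has finite image in
\[
\Aut_{\mathcal O_Y}\bigl(\pi_*\mathcal O_X(m(K_X+\Delta))\bigr).
\]
\end{thm}

We work with germs over a point of $Y$. These are projective schemes over
a noetherian local ring, so they have generic fibers. Three observations
then do most of the work.
\begin{itemize}
\item[(a)] The function field of a germ embeds into $\mathbb C$. Thus
Theorem \ref{thm-finite} follows by applying the theorem of Fujino and
Gongyo to a generic fiber.
\item[(b)] The obstruction to descending a section from the reduced
boundary to the base of an Iitaka fibration lies in a torsion-free sheaf.
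It can therefore be tested on the generic fiber, and no special fiber
has to be examined.
\item[(c)] A bimeromorphic map which identifies local generators of two
log pluricanonical bundles is crepant. Hence the residue-preserving maps
found on the generic fiber are automatically $B$-bimeromorphic over the
whole germ.
\end{itemize}

\begin{rem}[What is assumed]\label{rem-inputs}
Besides standard tools (resolution, relative GAGA, dlt adjunction, and the
connectedness lemma), we quote the four results stated as Theorems
\ref{thm-fg}--\ref{thm-mfs}. Each of them, or a stronger form, is also an
input of \cite{fujino-relative}. We use no result proved in
\cite{fujino-relative}, no algebraic case of Theorem \ref{thm-slc}, and no
part of Koll\'ar's gluing theory.
\end{rem}

\begin{rem}[Earlier work]\label{rem-credit}
The induction on strata by admissible sections, and the use of products
over a finite group, are due to Fujino \cite[Section 4]{fujino-abundance}.
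Lemmas \ref{lem-residue} and \ref{lem-invariance} are versions of
\cite[Lemma 4.9]{fujino-abundance} and of the claims in its proof.
Lemma \ref{lem-field} is the classical $\mathbb P^1$-link argument; see
\cite[12.3]{flips}, \cite[Section 2]{fujino-abundance}, and
\cite[Theorem 10 and Proposition 14]{kollar-sources}. Koll\'ar uses the exact
sequence behind (b) in the proof of \cite[Theorem 10]{kollar-sources},
to treat a vertical boundary. Hacon and Xu \cite{hacon-xu} apply the finiteness
theorem to generic fibers in the algebraic setting. Residue comparisons and
products over finite groups also appear in \cite{openai}, where Fujino's
method is adapted to boundaries of compact K\"ahler pairs. Our contribution
is to combine (a), (b), and (c) so as to remove the study of special fibers
from the proofs of both theorems.
\end{rem}

Section \ref{sec2} fixes the language and states the quoted results.
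Theorem \ref{thm-finite} is proved in Section \ref{sec3} and Theorem
\ref{thm-slc} in Section \ref{sec4}. Section \ref{sec5} compares the
argument with that of \cite{fujino-relative}.

Our terminology for pairs is that of \cite{kollar-mori}, \cite{kollar}, and
\cite{fujino-mmp}, with the usual abbreviations lc, klt, and dlt. In
particular, a semi-log canonical space is reduced, equidimensional, $S_2$,
and normal crossing in codimension one. Varieties are reduced and
irreducible, and divisors have rational coefficients.

\section{Preliminaries}\label{sec2}

\begin{say}[Germs]\label{say-germs}
Fix $y\in Y$ and put $R:=\mathcal O_{Y,y}$. By a \emph{germ} we mean a
complex space projective over a neighborhood of $y$, considered up to
shrinking this neighborhood. Maps, divisors, sheaves, and sections are
understood in the same way, and all maps are over $Y$. Thus
$H^0(X,\mathcal F)$ means $(\pi_*\mathcal F)_y$.

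By relative GAGA (see \cite[Appendices B and C]{abramovich-temkin}),
analytification identifies projective $R$-schemes with germs, compatibly
with coherent sheaves and their higher direct images. Corresponding local
rings at closed points are excellent and have the same completion, so
normality, regularity, and simple normal crossings can be checked on either
side. Taking graphs, we see that bimeromorphic maps correspond to
birational maps. We use the same letter for a germ and its scheme, and
irreducibility refers to the scheme. The closed points of the scheme are
the points over $y$. A \emph{general point} is a point of a representative
outside a suitable nowhere dense analytic subset.
\end{say}

\begin{defn}[$B$-bimeromorphic maps]\label{def-bim}
A bimeromorphic map $g\colon(X_1,\Delta_1)\dashrightarrow(X_2,\Delta_2)$
of lc pairs is \emph{$B$-bimeromorphic} if
\[
p_1^*(K_{X_1}+\Delta_1)=p_2^*(K_{X_2}+\Delta_2)
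\]
on a common resolution $p_i\colon V\to X_i$ with $p_2=g\circ p_1$. If the
sheaves $L_i:=\mathcal O_{X_i}(m(K_{X_i}+\Delta_i))$ are invertible, this
says that $p_1^*L_1=p_2^*L_2$ inside the sheaf of meromorphic
$m$-canonical forms on $V$. Pull-back of forms then gives isomorphisms
$g^*\colon H^0(X_2,L_2^a)\to H^0(X_1,L_1^a)$. For a germ $(X,\Delta)$, we
denote the group of $B$-bimeromorphic self-maps by $\Bim(X,\Delta)$. Over a
field we speak of \emph{$B$-birational} maps.
\end{defn}

The following criterion is observation (c).

\begin{lem}\label{lem-crepant}
Let $(X_i,\Delta_i)$ and $L_i$ be as above. Suppose that we are given
morphisms $f_i\colon X_i\to Z$, a line bundle $H$ on $Z$, and isomorphisms
$f_i^*H\simeq L_i$. Let $g\colon X_1\dashrightarrow X_2$ be a bimeromorphic
map over $Z$. Assume that, on a dense open subset of $X_1$, the
$m$-canonical forms $g^*(f_2^*\sigma)$ and $f_1^*\sigma$ agree for every
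local section $\sigma$ of $H$. Then $g$ is $B$-bimeromorphic.
\end{lem}

\begin{proof}
Put $h:=f_1p_1=f_2p_2$. The sheaves $p_i^*L_i$ are the images of two
homomorphisms from $h^*H$ to the sheaf of meromorphic $m$-canonical forms on
$V$. These homomorphisms agree on a dense open subset, hence everywhere.
\end{proof}

\begin{say}[Strata and residues]\label{say-strata}
Let $(X,\Delta)$ be a dlt germ, and let $m$ be an \emph{even} positive
integer such that $L:=\mathcal O_X(m(K_X+\Delta))$ is invertible. A
\emph{stratum} is an irreducible component of $X$ or an lc center. We recall
dlt adjunction from \cite[Section 4.2]{kollar}; it rests on resolution and
relative Kawamata--Viehweg vanishing, and holds equally for complex spaces.
\begin{itemize}
\item[(1)] The lc centers are the irreducible components of intersections of
components of $\lfloor\Delta\rfloor$. They are normal, and $(X,\Delta)$ is
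simple normal crossing at their general points.
\item[(2)] Each stratum $T$ carries a dlt pair $(T,\Delta_T)$ whose lc
centers are the strata properly contained in $T$. The iterated Poincar\'e
residue gives an isomorphism
\[
\Res_T\colon L|_T\simeq\mathcal O_T(m(K_T+\Delta_T)).
\]
\end{itemize}
Since $m$ is even, the order in which residues are taken does not matter.
Through $\Res_T$ we regard sections of $L^a|_T$ as $am$-canonical forms on
$T$.

For a projective log resolution $p\colon V\to X$ we always write
$K_V+\Delta_V=p^*(K_X+\Delta)$, and we let $\Delta_V^{=1}$ be the sum of the
components of coefficient one. The lc centers of $V$ are the components of
intersections of components of $\Delta_V^{=1}$. Strata and residues on $V$
are defined as above, and $p$ maps lc centers onto lc centers.
\end{say}

\begin{say}[Generic fibers]\label{say-generic}
Let $(X,\Delta)$ be an irreducible lc germ, and let $f\colon X\to Z$ be a
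surjective morphism onto a reduced germ. Let $K$ be the function field of the
scheme $Z$, let $F$ be the generic fiber, and put $B:=\Delta|_F$. Restricting
a log resolution to $F$, we see that $(F,B)$ is a projective lc pair over
$K$, and that it is dlt if $(X,\Delta)$ is.

The sheaves of holomorphic differentials $\Omega_X$ and $\Omega_Z$ are
coherent, hence algebraic, and relative differentials commute with
analytification. On the smooth locus of $F$ we therefore have an exact
sequence of vector bundles
\[
0\to f^*\Omega_Z\to\Omega_X\to\Omega_{F/K}\to0.
\]
Fix a generator $\eta$ of $\det\Omega_Z$ at the generic point of $Z$. Division
by $f^*\eta^m$ identifies $\mathcal O_X(m(K_X+\Delta))|_F$ with
$\mathcal O_F(m(K_F+B))$. This identification commutes with pull-back by
bimeromorphic maps over $Z$ and, in the setting of \ref{say-strata}, with
residues along strata dominating $Z$. In particular, $B$-bimeromorphic maps
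over $Z$ restrict to $B$-birational maps over $K$.
\end{say}

We now state the four results on which the proofs rest.

\begin{thm}[{\cite[Theorem 1.1]{fujino-gongyo}}]\label{thm-fg}
If $(F,B)$ is a complex projective lc pair, $K_F+B$ is semiample, and
$m(K_F+B)$ is Cartier, then the $B$-birational self-maps of $(F,B)$ act on
$H^0(F,\mathcal O_F(m(K_F+B)))$ through a finite group.
\end{thm}

Here $F$ may be disconnected, since the maps preserving every component form
a subgroup of finite index.

\begin{thm}[{Dlt blow-ups, \cite[Theorems 1.21 and 1.27]{fujino-mmp}}]
\label{thm-dlt}
For every lc germ $(X,\Delta)$ there are a dlt germ $(X',\Delta')$ and a
projective bimeromorphic morphism $\mu\colon X'\to X$ with
$K_{X'}+\Delta'=\mu^*(K_X+\Delta)$.
\end{thm}

\begin{thm}[Torsion-freeness]\label{thm-tf}
Let $h\colon V\to Z$ be a projective surjective morphism from a connected
complex manifold to a normal complex variety. Let $\Xi$ be a divisor with
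simple normal crossing support and coefficients in $[0,1)$, and let $N$ be an
integral divisor with $N\sim_{\mathbb Q,h}K_V+\Xi$. Then
$R^ih_*\mathcal O_V(N)$ is torsion-free for every $i$.
\end{thm}

This is the klt case of Koll\'ar's theorem, whose analytic version goes back
to Takegoshi \cite{takegoshi}. The form above is contained in
\cite[Corollary 1.5]{matsumura} and in
\cite[Theorem 1.1 (i)]{fujino-vanishing}.

\begin{thm}[{Mori fiber spaces, \cite[Corollary 1.3.3]{bchm}}]\label{thm-mfs}
Let $(F,B)$ be an irreducible projective dlt pair over a finitely generated
extension $K$ of $\mathbb C$, with $K_F+B\sim_{\mathbb Q}0$ and
$S:=\lfloor B\rfloor\ne0$. Then there are a birational map
$F\dashrightarrow F'$ to a $\mathbb Q$-factorial projective variety,
extracting no divisor, and a contraction $\varphi\colon F'\to Q$ over $K$,
with the following properties. We have $\dim Q<\dim F'$ and $\rho(F'/Q)=1$,
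the pair $(F',B'-S')$ is klt, and $S'$ is $\varphi$-ample. Here $B'$ and $S'$
are the push-forwards of $B$ and $S$.
\end{thm}

To get this form, spread out over a complex variety with function field $K$,
take a small $\mathbb Q$-factorialization, and apply \cite{bchm} to the klt
boundary $B-S$. Note that $K_F+B-S\sim_{\mathbb Q}-S$ is not pseudo-effective.

We use the following variant of \cite[Definition 4.1]{fujino-abundance}.

\begin{defn}[Admissible families]\label{def-admissible}
In the setting of \ref{say-strata}, an \emph{admissible family} of level $k$
and degree $a>0$ consists of sections $t_T\in H^0(T,L^a)$, one for each stratum
$T$ of dimension at most $k$, such that
\begin{itemize}
\item[(A1)] $t_T|_C=t_C$ for every stratum $C\subset T$, and
\item[(A2)] $g^*t_{T'}=t_T$ for every $B$-bimeromorphic map
$g\colon(T,\Delta_T)\dashrightarrow(T',\Delta_{T'})$.
\end{itemize}
Every positive power of an admissible family is admissible.
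\end{defn}

The last lemma of this section compares residues on $X$ and on a resolution.

\begin{lem}\label{lem-residue}
Let $p\colon V\to X$ be a log resolution as in \ref{say-strata}.
\begin{itemize}
\item[\em{(i)}] Every stratum of $X$ is the image of a stratum of $V$ of the
same dimension.
\item[\em{(ii)}] Let $\Gamma$ be an lc center of $V$ and put $C:=p(\Gamma)$.
If $\dim\Gamma=\dim C$, then $p|_\Gamma\colon\Gamma\to C$ is bimeromorphic and
\[
\Res_\Gamma(p^*\sigma)=(p|_\Gamma)^*\Res_C(\sigma)
\]
for every local section $\sigma$ of $L^a$. In particular,
$K_\Gamma+\Delta_\Gamma=(p|_\Gamma)^*(K_C+\Delta_C)$.
\end{itemize}
\end{lem}

\begin{proof}
We prove (i) for any crepant bimeromorphic morphism from a simple normal
crossing pair, by induction on the dimension. An lc center of $X$ is a stratum
of some component $D$ of $\lfloor\Delta\rfloor$. The strict transform
$\widetilde D$ of $D$ is a stratum of $V$, and
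$(\widetilde D,\Delta_{\widetilde D})\to(D,\Delta_D)$ is crepant by
adjunction. So the induction hypothesis applies.

For (ii), let $r$ be the codimension of $C$ and let $c\in C$ be a general
point. Choose coordinates $(x_1,\dots,x_r,z)$ at $c$ with $C=\{x=0\}$ and
$\Delta=\{x_1\cdots x_r=0\}$. Let $E_1,\dots,E_r$ be the components of
$\Delta_V^{=1}$ containing $\Gamma$, and let $\gamma$ be any of the $d$ points
of $\Gamma$ over $c$. Since $c$ is general, $\Gamma\to C$ is a local
isomorphism at $\gamma$, and no other component of the exceptional divisor or
of $p^{-1}(\Supp\Delta)$ passes through $\gamma$. So local equations $w_j$ of
the $E_j$, together with $z$, are coordinates at $\gamma$, and
\[
p^*x_i=\varepsilon_i\prod_jw_j^{n_{ij}}
\]
with units $\varepsilon_i$. The exponents $n_{ij}$ are orders of vanishing
along the $E_j$, so they do not depend on $\gamma$. Writing $dx/x$ for
$\bigwedge_i dx_i/x_i$, we get
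\[
p^*\Bigl(\frac{dx}{x}\wedge dz\Bigr)=J\,\frac{dw}{w}\wedge dz,
\qquad J|_\Gamma=\det(n_{ij}).
\]
Since $p$ is crepant, $J$ is a unit. Thus $(n_{ij})$ is invertible over
$\mathbb Q$, and after multiplying the $w_j$ by units we may assume that all
$\varepsilon_i=1$. Now $p$ is given by the same monomial map near each of the
$d$ points $\gamma$. Hence the points of a nonempty open subset of $X$ have at
least $d\,|\det(n_{ij})|$ preimages. As $p$ is bimeromorphic, $d=1$ and
$J|_\Gamma=\pm1$. The residue formula follows because $m$ is even.
\end{proof}

\section{Finiteness of relative log pluricanonical representations}\label{sec3}

We first prove a statement for germs, which is also the form needed in
Section \ref{sec4}.

\begin{prop}\label{prop-finite}
Let $(X,\Delta)$ be an lc germ, possibly disconnected, such that
$L:=\mathcal O_X(m(K_X+\Delta))$ is invertible and semiample. Then
$\Bim(X,\Delta)$ acts on $H^0(X,L)$ through a finite group.
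\end{prop}

\begin{proof}
A subgroup of finite index preserves every component of $X$, so we may assume
that $X$ is irreducible. Let $Z$ be the reduced image of $X$ in $\Spec R$, and
let $K$ and $(F,B)$ be as in \ref{say-generic}. The ring $R$ is a quotient of a
ring of convergent power series. Hence $K$ has characteristic zero and the
cardinality of the continuum, and there is an embedding of abstract fields
$K\hookrightarrow\mathbb C$. The base change $(F_{\mathbb C},B_{\mathbb C})$ is
a complex projective lc pair with semiample log canonical divisor. By
\ref{say-generic}, every element of $\Bim(X,\Delta)$ induces a $B$-birational
self-map of this pair, and the injections
\[
H^0(X,L)\hookrightarrow H^0\bigl(F,m(K_F+B)\bigr)\hookrightarrow
H^0\bigl(F_{\mathbb C},m(K_{F_{\mathbb C}}+B_{\mathbb C})\bigr)
\]
are equivariant. The assertion now follows from Theorem \ref{thm-fg}.
\end{proof}

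\begin{proof}[Proof of Theorem \ref{thm-finite}]
Put $\mathcal E:=\pi_*\mathcal O_X(m(K_X+\Delta))$ and fix $y\in Y$. By
Proposition \ref{prop-finite}, it is enough to show that an automorphism
$\alpha$ of $\mathcal E$ with $\alpha_y=\id$ is the identity. The image of
$\alpha-\id$ is a coherent subsheaf of $\mathcal E$ supported on an analytic
subset $Y'\subsetneq Y$. Since every component of $X$ maps onto $Y$, the set
$\pi^{-1}(Y')$ is nowhere dense in $X$. So $\mathcal E$ has no nonzero local
section supported on $Y'$, and $\alpha=\id$.
\end{proof}

\section{Abundance for semi-log canonical pairs}\label{sec4}

We start with a statement about projective varieties over a field. It is the
only place where a Mori fiber space appears.

\begin{lem}\label{lem-field}
Let $(F,B)$ be a geometrically connected projective dlt pair over a field
$K\supset\mathbb C$, with $S:=\lfloor B\rfloor\ne0$. Let $\omega$ be a nowhere
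vanishing section of the line bundle $\mathcal O_F(m(K_F+B))$, where $m$ is
even. For each component $D$ of $S$, let $u_D\in H^0(D,\mathcal O_D)$. Assume
that
\begin{itemize}
\item[\em{(i)}] $u_D$ and $u_{D'}$ agree at all points of $D\cap D'$, and
\item[\em{(ii)}] $\iota^*u_{D'}=u_D$ for every birational map
$\iota\colon D\dashrightarrow D'$ over $K$ such that
$\iota^*\Res_{D'}\omega=\Res_D\omega$.
\end{itemize}
Then all the $u_D$ are equal to one and the same element of $K$.
\end{lem}

\begin{proof}
Replacing $K$ by a field of definition of the data, we may assume that it is
finitely generated over $\mathbb C$. By (i), the $u_D$ define a locally
constant, Galois equivariant function $u\colon S(\overline K)\to\overline K$.
It suffices to show that $u$ is constant. In this proof, points and fibers are
geometric.

Take $F\dashrightarrow F'$ and $\varphi\colon F'\to Q$ as in Theorem
\ref{thm-mfs}. The divisor of the form $\omega$ is $-mB$ on $F$ and $-mB'$ on
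$F'$, so $(F,B)$ and $(F',B')$ have the same crepant pull-back $(V,B_V)$ to a
common log resolution. The divisor $B_V^{=1}$ maps onto their non-klt loci,
which are $S$ and $S'$. By the connectedness lemma
\cite[Theorem 5.48]{kollar-mori}, the fibers of these two surjections are
connected. Thus $u$ induces a locally constant function on $S'$, again denoted
by $u$, and we must show that this function is constant.

Let $S^h$ be the sum of the components of $S'$ dominating $Q$. Since
$\rho(F'/Q)=1$, every other component of $S'$ is numerically
$\varphi$-trivial, and is therefore a union of fibers. Hence $S^h$ is
$\varphi$-ample and meets every connected component of $S'$. Moreover, every
irreducible component of $S^h_{\overline K}$ meets a general fiber $\Phi$ of
$\varphi$. So it is enough to show that $u$ is constant on $\Phi\cap S^h$.

If $\dim\Phi\geq2$, then the ample divisor $\Phi\cap S^h$ is connected and we
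are done. Otherwise $\Phi\simeq\mathbb P^1$ and $\deg B'|_\Phi=2$, so
$\Phi\cap S^h$ has at most two points. Suppose that it has two. Exchanging them
defines a birational involution $\iota$ of $S^h$ over $Q$. On the geometric
generic fiber of $\varphi$, choose a coordinate $x$ for which the two points
are $0$ and $\infty$. There $\omega$ is the product of $(dx/x)^m$ with a form
from the base. The residues of $dx/x$ are $1$ and $-1$, and $m$ is even, so
$\iota$ preserves the residue of $\omega$. The components of $S^h$ are
birational transforms of components of $S$. Hence (ii) shows that $u$ takes
the same value at the two points.
\end{proof}

\begin{say}[Setting for the induction]\label{say-setting}
Let $(X,\Delta)$, $m$, and $L$ be as in \ref{say-strata}, and assume that $L$ is
generated by its sections. Fix $k\geq0$. Let $(M,\Delta_M)$ be the disjoint
union of the $k$-dimensional strata $(T,\Delta_T)$. We identify each lc center
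of $M$ with the corresponding stratum of $X$, and we keep the letter $L$ for the
pull-back of $L$ to $M$. The Stein factorization of the morphism defined by $L$
gives
\[
f\colon M\to Z=\Proj\bigoplus_{a\geq0}H^0(M,L^a),\qquad
f_*\mathcal O_M=\mathcal O_Z,\qquad L=f^*H,
\]
where $H$ is ample. In particular, $H^0(M,L^a)=H^0(Z,H^a)$. We put
$\partial Z:=f(\lfloor\Delta_M\rfloor)$, with its reduced structure.

The group $\Bim(M,\Delta_M)$ acts on the graded $R$-algebra
$\bigoplus_aH^0(M,L^a)$, and hence on $Z$. This algebra is finitely generated.
By Proposition \ref{prop-finite}, applied in the degrees of the generators, the
action factors through a finite group $G$.
\end{say}

The next proposition is the key step.

\begin{prop}\label{prop-descent}
Let $t$ be an admissible family of level $k-1$ and degree $a$. Then there is a
section $\bar t\in H^0(\partial Z,H^a)$ whose pull-back to each component $D$ of
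$\lfloor\Delta_M\rfloor$ is $t_D$.
\end{prop}

\begin{proof}
We treat each component $T$ of $M$ separately, and write $f\colon T\to Z$ for
its map onto the corresponding component of $Z$.

\setcounter{step}{0}
\begin{step}
We reduce the assertion to the generic point of $Z$.

Let $p\colon V\to T$ be a log resolution, and put $h:=fp$ and
$E:=\Delta_V^{=1}$. Write $\lfloor\Delta_V\rfloor=E-A$. Then $A$ is effective
and $p$-exceptional, and has no component in common with $E$. Hence
$h_*\mathcal O_V(A)=\mathcal O_Z$, and $\mathcal O_E\to\mathcal O_E(A)$ is
injective. Since $h(E)=\partial Z$, the image of
$\mathcal O_Z\to h_*\mathcal O_E(A)$ is $\mathcal O_{\partial Z}$. Pushing
forward
\[
0\to\mathcal O_V(A-E)\to\mathcal O_V(A)\to\mathcal O_E(A)\to0
\]
and twisting by $H^a$, we get an exact sequence
\begin{equation}\label{eq-obstruction}
0\to H^a|_{\partial Z}\to h_*\mathcal O_E(A)\otimes H^a
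\overset{\delta}{\longrightarrow}R^1h_*\mathcal O_V(A-E)\otimes H^a.
\end{equation}
We have $A-E\sim_{\mathbb Q,h}K_V+\{\Delta_V\}$, so the last term is
torsion-free by Theorem \ref{thm-tf}.

On each component $E_i$ of $E$, take the pull-back of $t_{p(E_i)}$ as a section
of $h^*H^a|_{E_i}$. By (A1), the sections on $E_i$ and $E_j$ both restrict to
the pull-back of $t_{p(\Gamma)}$ on each component $\Gamma$ of $E_i\cap E_j$.
Since $E$ is a simple normal crossing divisor, they glue to a section $e$ of
$h^*H^a|_E$. We view $e$ as a section of the middle term of
\eqref{eq-obstruction}. If $\delta(e)=0$, then $e=h^*\bar t$ for some
$\bar t\in H^0(\partial Z,H^a)$. This $\bar t$ has the required property, because
$E$ contains the strict transform of each $D$. By torsion-freeness, it suffices
to prove that $\delta(e)$ vanishes at the generic point of $Z$.
\end{step}

\begin{step}
We check this vanishing.

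It is clear if $\partial Z\ne Z$, so assume that $\partial Z=Z$. Let $K$ and
$(F,B)$ be as in \ref{say-generic}. Then $F$ is geometrically connected, and the
components of $\lfloor B\rfloor$ are the generic fibers of the components $D$ of
$\lfloor\Delta_T\rfloor$ dominating $Z$. Let $\sigma$ generate $H$ at the generic
point of $Z$, and put
\[
\omega:=f^*\sigma/f^*\eta^m,\qquad u_D:=t_D/(f^*\sigma^a)|_D.
\]
Condition (i) of Lemma \ref{lem-field} follows from (A1), since $D\cap D'$ is a
union of strata. A map $\iota$ as in condition (ii) is a bimeromorphic map
$D\dashrightarrow D'$ over $Z$ with $\iota^*(f^*\sigma|_{D'})=f^*\sigma|_D$. By
Lemma \ref{lem-crepant} it is $B$-bimeromorphic. So $\iota^*t_{D'}=t_D$ by (A2),
that is, $\iota^*u_{D'}=u_D$. Lemma \ref{lem-field} now gives $u\in K$ such that
$e=h^*(u\sigma^a)$ over the generic point of $Z$. Hence $\delta(e)$ vanishes
there.
\end{step}
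This proves the proposition.
\end{proof}

We say that $s\in H^0(M,L^a)$ \emph{extends} an admissible family $t$ of level
$k-1$ and degree $a$ if $s|_D=t_D$ for every component $D$ of
$\lfloor\Delta_M\rfloor$. By (A1), we then have $s|_C=t_C$ for every lc center
$C$ of $M$.

\begin{lem}\label{lem-invariance}
If $s$ extends $t$, then so does $g^*s$ for every $g\in\Bim(M,\Delta_M)$.
\end{lem}

\begin{proof}
Fix a component $D$ of $\lfloor\Delta_M\rfloor$. The section $g^*s-s$ is pulled
back from $Z$. It therefore vanishes on $D$ as soon as it vanishes on one lc
center $C$ with $f(C)=f(D)$.

Let $p,q\colon V\to M$ be a common log resolution with $q=gp$. Then
$fq=\bar gfp$, where $\bar g$ is the automorphism of $Z$ induced by $g$. Among
the lc centers $\Gamma$ of $V$ with $fp(\Gamma)=f(D)$, choose one of smallest
dimension. Such centers exist, the strict transform of $D$ under $p$ being one.
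Put $C:=p(\Gamma)$ and $C':=q(\Gamma)$.

By Lemma \ref{lem-residue} (i), there are lc centers of $V$ of dimensions
$\dim C$ and $\dim C'$ which map onto $C$ by $p$ and onto $C'$ by $q$,
respectively. Both have image $f(D)$ under $fp$. The choice of $\Gamma$ thus
forces $\dim C=\dim\Gamma=\dim C'$. By Lemma \ref{lem-residue} (ii), applied to
$p$ and to $q$, the map $\psi:=q|_\Gamma\circ(p|_\Gamma)^{-1}\colon
C\dashrightarrow C'$ is $B$-bimeromorphic and $(g^*s)|_C=\psi^*(s|_{C'})$. By
(A2),
\[
(g^*s)|_C=\psi^*t_{C'}=t_C=s|_C.\qedhere
\]
\end{proof}

We can now construct enough admissible families.

\begin{prop}\label{prop-admissible}
Let $(X,\Delta)$ and $L$ be as in \ref{say-setting}. For every $k$ and every
finite set $\Sigma$ of points of $X$ over $y$, there is an admissible family of
level $k$ none of whose members vanishes at a point of $\Sigma$.
\end{prop}

\begin{proof}
We use induction on $k$, starting from the empty family of level $-1$. Let
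$\Lambda\subset Z$ be the union of the $G$-orbits of the points $f(x)$, where
$x\in M$ lies over $\Sigma$. This is a finite set of closed points. For each
point of $\Lambda\cap\partial Z$, choose a closed point of
$\lfloor\Delta_M\rfloor$ above it. Let $\Sigma'$ be the union of $\Sigma$ and the
images of these points in $X$.

The induction hypothesis for $\Sigma'$ gives an admissible family $t$ of level
$k-1$ and some degree $a$. The section $\bar t$ of Proposition
\ref{prop-descent} has no zero on $\Lambda\cap\partial Z$. Apply Serre vanishing
to the ideal of $\partial Z\cup\Lambda$. For $b\gg0$, we obtain a section
\[
s\in H^0(Z,H^{ab})=H^0(M,L^{ab})
\]
which restricts to $\bar t^{\,b}$ on $\partial Z$ and has no zero on $\Lambda$.
Put
\[
\widehat s:=\prod_{g\in G}g^*s.
\]
This section is $G$-invariant. It has no zero on $\Lambda$, because $\Lambda$ is
$G$-invariant, and it extends $t^{b|G|}$ by Lemma \ref{lem-invariance}.

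The components of $\widehat s$, together with $t^{b|G|}$, therefore form a family
of level $k$ which satisfies (A1) and has no zero on $\Sigma$. A
$B$-bimeromorphic map $T\dashrightarrow T'$ of $k$-dimensional strata extends to
an element of $\Bim(M,\Delta_M)$: use its inverse on $T'$ if $T'\ne T$, and the
identity on the remaining components. So (A2) follows from the invariance of
$\widehat s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-slc}]
Fix $y\in W$ and $x\in\pi^{-1}(y)$, and pass to germs over $y$. Choose an even
$m>0$ such that $L:=\mathcal O_X(m(K_X+\Delta))$ is invertible and $\nu^*L$ is
generated by its sections. Let $\mu\colon(X',\Delta')\to X$ be the composite of
$\nu$ with a dlt blow-up given by Theorem \ref{thm-dlt}. Apply Proposition
\ref{prop-admissible} to $(X',\Delta')$ with $k=\dim X$, taking for $\Sigma$ a
point above $x$. We get a section $s'\in H^0(X',\mu^*L^a)$ which is nonzero at
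this point and whose restrictions to the strata form an admissible family. We
claim that $s'$ descends to $X$.

Outside an analytic subset of $X$ of codimension at least two, $\mu$ coincides
with the normalization, and at each singular point we have local coordinates
with $X=\{x_1x_2=0\}$ and $\Delta=0$. Since $X$ is $S_2$, it suffices to descend
$s'$ over this open set. For that, we need only check that $s'$ takes the same
values on the two branches along the double locus.

Let $D$ be the disjoint union of the prime divisors of $X'$ that dominate a
component of the double locus. These divisors are strata of $X'$, and
exchanging the branches gives a bimeromorphic involution $\tau$ of $D$ over $X$.
At a double point, $L$ has a local generator which equals
$(dx_1/x_1\wedge dz)^m$ on one branch and $(-dx_2/x_2\wedge dz)^m$ on the other,
where $z$ denotes the remaining coordinates. Both residues equal $(dz)^m$. By
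Lemma \ref{lem-crepant}, with $(Z,H)=(X,L)$, the map $\tau$ is
$B$-bimeromorphic. By (A2), it preserves $s'|_D$. As it also preserves the
residue of the local generator, the values of $s'$ on the two branches agree.
This proves the claim.

Thus every point of $\pi^{-1}(W)$ has a neighborhood on which some invertible
sheaf $\mathcal O_X(l(K_X+\Delta))$, $l>0$, is generated by
$\pi^*\pi_*\mathcal O_X(l(K_X+\Delta))$. The same then holds for every positive
multiple of $l$. Since $\pi^{-1}(W)$ is compact, a single $l$ works on a
neighborhood of $\pi^{-1}(W)$. Since $\pi$ is proper, this neighborhood contains
$\pi^{-1}(U)$ for some open set $U\supset W$.
\end{proof}

\section{Supplementary comments}\label{sec5}

We indicate which parts of the proof in \cite{fujino-relative} are no longer
needed. The numbering refers to version 0.25 of that paper.

\begin{say}
In \cite[Section 3]{fujino-relative}, the representation is evaluated on a fixed
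closed fiber. A bimeromorphic map need not restrict to a birational map of that
fiber, so one follows it along the lc strata of the fiber, bounds its order, and
invokes Burnside's theorem. Every such map does restrict to the generic fiber,
which is why Proposition \ref{prop-finite} needs none of these steps. Since the
proposition concerns germs of maps, it also removes the nested Stein compact
and semianalytic open sets from the definition of admissibility.
\end{say}

\begin{say}
The extension of admissible sections in \cite[Proposition 4.9]{fujino-relative}
is divided into four cases, according to how the reduced boundary meets the
fibers of the Iitaka fibration. It is prepared by 4.1--4.6 and Section 7 of that
paper. These use the strict support condition for simple normal crossing pairs,
the analytic minimal model program of Enokizono and Hashizume, and a study of
analytic extremal Fano contractions over every point of their base. Here their
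place is taken by the sequence \eqref{eq-obstruction} together with Lemmas
\ref{lem-crepant} and \ref{lem-field}. The geometry in Lemma \ref{lem-field} is
that of the projective toy model \cite[Lemma 4.4]{fujino-relative}, carried out
over a field that need not be algebraically closed.
\end{say}

\end{document}
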